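\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Universality of Fluctuations]
{Overlaps, Concentration, and the Universality of Multi-Matrix Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the random matrix ensembles whose independent copies have
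the same mixed fluctuations as Wishart matrices: the overlap of two copies
must have the smallest possible moments. We also show that a Poincar\'e
inequality, with no invariance and no independence of the entries, forces
the mixed fluctuations of independent matrices to be Gaussian. In
particular this holds for log-concave ensembles.
\end{abstract}

\maketitle

\section{Introduction}

For the classical ensembles of $N\times N$ random matrices, the trace of a
polynomial fluctuates around its mean by a Gaussian amount of order one.
Kusalik, Mingo and Speicher \cite{kms}, extending work of
Cabanal-Duvillard \cite{cd}, diagonalized these fluctuations for
independent Wishart matrices $X_1,\dots,X_p$. They found two independent
kinds. The first kind consists of traces of polynomials in one matrix. The
second consists of the traces
$\Tr(\Pi_{m_1}(X_{i_1})\cdots\Pi_{m_k}(X_{i_k}))$, where cyclically
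adjacent indices differ and the $\Pi_m$ are the monic orthogonal
polynomials of the Marchenko-Pastur law. Their stated motivation was the
problem of universality for multi-matrix models.

We treat this problem for the global fluctuations of independent matrices.
Fluctuations of the first kind cannot be universal, since the eigenvalues
of one matrix may be given any law. The question is therefore when those
of the second kind are Gaussian, and when they have the covariance found
for Wishart matrices.

The known answers rest on special structure. Second order freeness
\cite{ms} was established for unitarily invariant ensembles by Mingo,
\'Sniady and Speicher \cite{mss}, and its real version is due to
Redelmeier \cite{red}. Wigner and deterministic matrices were treated in
\cite{mmps,male}. Central limit theorems for a matrix with dependent
entries have been proved under restrictions on the pattern or decay of the
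dependence \cite{ssb,el}, or for smooth functions of independent variables
\cite{cha}. We shall assume none of these structures.

An \emph{ensemble} $X$ is a tuple of Hermitian $N\times N$ random
matrices, given for each $N$, whose entries have all moments. Let
$X_1,\dots,X_p$ be independent ensembles, and call $1,\dots,p$ the
\emph{colours}. A \emph{mixed trace} is a random variable
$\Tr(A_1\cdots A_k)$ with $k\ge2$, in which each \emph{letter} $A_s$ is a
centered polynomial in one ensemble and cyclically adjacent letters have
different colours. Each theorem will specify the centering. We say that
the mixed traces are \emph{asymptotically independent of the individual
ensembles} if
\begin{equation}\label{indep}
\E(Q\,F_1\cdots F_p)-\E(Q)\,\E(F_1)\cdots\E(F_p)\longrightarrow0
\end{equation}
for every product $Q$ of mixed traces and all functions
$F_i=F_{i,N}(X_i)$ with $\E|F_i|^2\le1$.

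Suppose that $X$ has a \emph{limit distribution} $\varphi$, that is,
$N^{-1}\E\Tr a(X)\to\varphi(a)$ for all non-commutative polynomials $a$.
Let $X'$ be an independent copy of $X$. To self-adjoint polynomials
$a_1,\dots,a_d$ with $\varphi(a_j)=0$ we associate the \emph{overlap} $R$
and the number $\rho$ given by
\[
R=\sum_{j=1}^d\Tr\big(a_j(X)\,a_j(X')\big),\qquad
\rho=\sum_{j,l=1}^d\varphi(a_ja_l)^2 .
\]
We shall see that in every ensemble
\begin{equation}\label{lower}
\liminf_N\E(R^{2k})\ \ge\ (2k-1)!!\,\rho^k\qquad(k\ge1).
\end{equation}
We say that $X$ has \emph{minimal overlaps} if
$\E(R^{2k})\to(2k-1)!!\,\rho^k$ for every overlap and every $k$.

\begin{theorem}\label{criterion}
Let $X_1,\dots,X_p$ be independent ensembles with limit distributions and
minimal overlaps. Center the letters by the condition $\varphi(a)=0$. Then
the mixed traces converge jointly in moments to a centered Gaussian
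family, they are asymptotically independent of the individual ensembles,
and
\begin{equation}\label{spoke}
\lim_N\kappa_2\big(\Tr(a_1\cdots a_k),\Tr(b_1\cdots b_l)\big)
=\delta_{k,l}\sum_{j=1}^k\prod_{s=1}^k\varphi(a_sb_{j-s}).
\end{equation}
Here indices are read modulo $k$, and $\varphi(ab)=0$ for letters of
different colours.

Conversely, if this conclusion holds for two independent copies of an
ensemble $X$, then $X$ has minimal overlaps.
\end{theorem}

Formula (\ref{spoke}) is the rule of second order freeness, and for single
matrices it is diagonalized by alternating products of orthogonal
polynomials, as in \cite{kms}. The universality class of Wishart matrices
is thus determined by a condition on words of length two, to be checked in
each ensemble separately.

Gaussianity holds far beyond this class. Consider the Poincar\'e
inequality
\begin{equation}\label{poincare}
\Var f(X)\le\frac CN\,\E|\nabla f(X)|^2,
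\end{equation}
where the gradient refers to the Hilbert-Schmidt norm and $C$ does not
depend on $N$. We call an ensemble \emph{concentrated} if it satisfies
(\ref{poincare}) and the expectations of its matrices are bounded in
operator norm. The Kannan-Lov\'asz-Simonovits conjecture, now a theorem
\cite{bkl,bk}, says that the Poincar\'e constant of a log-concave measure
is at most a universal multiple of the norm of its covariance. Hence every
log-concave ensemble with bounded mean and with covariance operator of
norm $O(1/N)$ is concentrated.

\begin{theorem}\label{concentrated}
Let $X_1,\dots,X_p$ be independent concentrated ensembles. Allow the
letters to contain deterministic matrices of bounded norm, and center them
by the condition $\E(A)=0$. Put $K(A,B)=\E(A\ot B)$. Up to errors
$O(N^{-1/2+\varepsilon})$, for any $\varepsilon>0$, all joint cumulants of
three or more mixed traces vanish, and
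\begin{multline}\label{general}
\kappa_2\big(\Tr(A_1\cdots A_k),\Tr(B_1\cdots B_l)\big)\\
=\delta_{k,l}\sum_{j=1}^k\Big(\Tr\prod_{s=1}^kK(A_s,B_{j-s}^{\,t})
+1_{k\ge3}\Tr\prod_{s=1}^kK(A_s,B_{j+s})\Big).
\end{multline}
The mixed traces are asymptotically independent of the individual
ensembles.
\end{theorem}

From this we obtain a statement about arbitrary linear statistics. For a
function $L$ of $X_1,\dots,X_p$ put $L_i=\E(L\mid X_i)-\E(L)$, and define
the \emph{interaction part} $L_{\rm int}$ by
\[
L-\E(L)=L_1+\dots+L_p+L_{\rm int}.
\]

\begin{theorem}\label{linear}
Let $X_1,\dots,X_p$ be independent concentrated ensembles, and let $P$ be
a self-adjoint polynomial in their matrices and in deterministic matrices
of bounded norm. Let $L=\Tr f(P)$, where $f\in C^1(\R)$ is real and $f'$
has polynomial growth. Then $\Var L$ is bounded, and with
$\sigma_N^2=\Var L_{\rm int}$ we have
\begin{equation}\label{char}
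\E\big(e^{itL_{\rm int}}F_1\cdots F_p\big)
-e^{-t^2\sigma_N^2/2}\,\E(F_1)\cdots\E(F_p)\longrightarrow0
\end{equation}
for all $t\in\R$ and all functions $F_i=F_{i,N}(X_i)$ with $|F_i|\le1$.
\end{theorem}

So $L-\E(L)$ is asymptotically a sum of $p+1$ independent terms, and the
only term involving more than one ensemble is Gaussian. Finally, the two
points of view combine to remove the Gaussian hypothesis from the mixed
part of the theorem of \cite{kms}.

\begin{theorem}\label{wishart}
Let $X_i=\sum_{j=1}^My_{ij}y_{ij}^*$ for $1\le i\le p$, where $c>0$ and
$M-cN$ converges. Suppose that the vectors $y_{ij}\in\C^N$ are
independent, satisfy (\ref{poincare}) with a common constant, and have
\[
\E(y)=0,\qquad\E(yy^*)=I/N,\qquad\E(yy^t)=0 .
\]
Then each $X_i$ has the Marchenko-Pastur limit distribution and minimal
overlaps. Hence the cyclically alternating traces
$\Tr(\Pi_{m_1}(X_{i_1})\cdots\Pi_{m_k}(X_{i_k}))$, with $m_s\ge1$, have
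the same joint Gaussian limit as for Wishart matrices, and they are
asymptotically independent of the individual matrices.
\end{theorem}

The columns here may have any log-concave laws with the stated first and
second moments. Fluctuations of one such matrix do depend on the law of
the columns; see \cite{yz} for recent work. For independent entries, the
means of mixed products were computed in \cite{mt}.

Let us explain the idea of the proofs on an example. If $A$ and $B$ are
independent, then
\[
\E\Tr(ABAB)=\sum_{i,j,k,l}\E(A_{ij}A_{kl})\,\E(B_{jk}B_{li}).
\]
Because the colours alternate, no index occurs twice in the same factor.
By the Cauchy-Schwarz inequality, the sum is therefore continuous in the
two moment tensors with respect to the Euclidean norm, with no loss in
$N$. The same is true for every moment of mixed traces. It is false for a
sum such as $\E\Tr(A^2)$, and this is why the two kinds of fluctuation
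behave so differently.

It remains to know when the moment tensors of an ensemble are close in
Euclidean norm to Gaussian ones. Their squared norms are the moments of
the overlap, and we show that equality in (\ref{lower}) forces closeness.
In this sense the orthonormal polynomials of a single Wishart matrix
behave like independent GUE matrices. A Poincar\'e inequality also forces
closeness, through a bound on the cumulant tensors. For Gaussian matrices
we then show that only spoke diagrams survive.

Several of the ingredients have a history. Inequality (\ref{lower}) is of
the type found by Welch \cite{welch}, and moments of overlaps are the
frame potentials of the theory of designs \cite{gae}. Inner products of
independent copies are central to the work of Diaconis and Freedman on
typical projections \cite{df}, and for log-concave vectors they were
studied in \cite{jlv}. Bounds for sums attached to graphs appear in
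\cite{ms2}. That a small covariance operator suppresses crossings is the
principle behind \cite{bbh}. Iterating a Poincar\'e inequality is a known
technique \cite{aw}, and Appell tensors are used in this way in the proofs
of the Kannan-Lov\'asz-Simonovits conjecture \cite{bkl,bk}.

\section{Notation}

We write $\tr=N^{-1}\Tr$, and $\kappa_r$ for the multilinear joint
cumulant of $r$ random variables. The Euclidean norm of a vector, matrix
or tensor is $|\cdot|$, the operator norm is $\|\cdot\|$, and
$\|F\|_q=(\E|F|^q)^{1/q}$. The notation $u_N\prec v_N$ means that
$|u_N|=O(N^\varepsilon v_N)$ for every $\varepsilon>0$. Constants may
depend on degrees, on lengths of words and on orders of moments, but never
on $N$.

Let $\HH_N$ be the real Euclidean space of Hermitian matrices, with inner
product $\Tr(AB)$. An orthonormal basis of $\HH_N$ is also an orthonormal
basis of $M_N(\C)$. Norms of tensors over $\HH_N$ may therefore be
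computed from matrix entries.

For a random vector $A$, let $\mm_n(A)=\E(A^{\ot n})$, and let $\kk_n(A)$
be the tensor of joint cumulants of order $n$ of its coordinates. Thus
$\kk_2(A)=\Cov A$, and $\mm_n(A)$ is the sum, over the partitions of
$\{1,\dots,n\}$, of the corresponding tensor products of cumulants. If $A$
and $B$ are independent then
\begin{equation}\label{inner}
\la\mm_n(A),\mm_n(B)\ra=\E\la A,B\ra^n .
\end{equation}
For a scalar random variable $F$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
|\E(FA)|\le\|F\|_2\,\|\mm_2(A)\|^{1/2}.
\end{equation}

Inequality (\ref{poincare}) is understood for $C^1$ functions whose
gradient has polynomial growth. It passes to tuples of independent vectors
with the same constant, and to images under $C^1$ Lipschitz maps.

By multilinearity we may assume in all proofs that the letters are
Hermitian. The letters of colour $i$ occurring in finitely many mixed
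traces are then the components of a random vector $A^i\in\HH_N^d$, which
is a function of $X_i$.

\section{Diagrams without Loops}

A \emph{diagram} is a finite graph with a tensor $T_u$ at each vertex $u$.
The indices of $T_u$ correspond to the edges at $u$ and range over
$\{1,\dots,N\}$. The \emph{value} of the diagram is the sum, over all
values of the indices, of the product of the tensor entries. Multiple
edges are allowed.

\begin{lemma}\label{diagram}
The value of a diagram without loops has modulus at most $\prod_u|T_u|$.
If $v\ne w$ are vertices, then in this bound $|T_v|$ may be replaced by
the operator norm of $T_v$, regarded as a matrix whose rows are indexed by
the edges joining $v$ to $w$.
\end{lemma}

\begin{proof}
Merge two vertices by summing over all edges between them. This creates no
loop. The new tensor is a matrix product of the old ones, so its norm is
at most the product of their norms. Repetition gives the first claim. For
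the second, merge all vertices other than $v$ and $w$ into one tensor $T$.
The value is then the trace of a product of three rectangular matrices,
and $|\Tr(T_vT_wT)|\le\|T_v\|\,|T_w|\,|T|$.
\end{proof}

\begin{lemma}\label{gausstensor}
If $G$ is a centered Gaussian vector with covariance $\Sigma$, then
\[
|\mm_n(G)|\le C_n|\Sigma|^{n/2},\qquad
\|\Cov(G^{\ot n})\|\le C_n\|\Sigma\|\,|\Sigma|^{n-1}.
\]
\end{lemma}

\begin{proof}
The first bound follows from Wick's formula. The same formula writes the
covariance as a sum over pairings of $n+n$ points with $j\ge1$ pairs
joining the two halves. Up to permutations of tensor factors, such a term
is the tensor product of $\Sigma^{\ot j}$ and a rank one operator of norm
$|\Sigma|^{n-j}$.
\end{proof}

\begin{proposition}\label{replace}
Let $G^1,\dots,G^p$ be independent centered Gaussian vectors in $\HH_N^d$
with covariances $\Sigma_i$. Let $Q$ be a product of mixed traces with $n$
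letters in all. Suppose that
\[
|\mm_l(A^i)-\mm_l(G^i)|\le\delta\le1\quad(l\le2n),\qquad
\|\Sigma_i\|\le v,\qquad 1+|\Sigma_i|\le b
\]
for all $i$. Then $|\E Q(A)-\E Q(G)|\le Cb^C\delta$, and the expression in
(\ref{indep}) has modulus at most $Cb^C(\delta+v)^{1/2}$.
\end{proposition}

\begin{proof}
Let $n_i$ be the number of letters of colour $i$, and expand the traces in
matrix entries. By independence, $\E(Q(A)F_1\cdots F_p)$ is the value of a
diagram with one vertex for each colour. The tensor at $i$ is the
component of $\E(F_i\,(A^i)^{\ot n_i})$ selected by the letters. Each edge
joins the colours of two adjacent letters, so there are no loops.

Take first $F_i=1$, and replace $\mm_{n_i}(A^i)$ by $\mm_{n_i}(G^i)$ one
colour at a time. Lemmas \ref{diagram} and \ref{gausstensor} give the
first bound.

Next, $\Cov((A^i)^{\ot l})=\mm_{2l}(A^i)-\mm_l(A^i)\ot\mm_l(A^i)$. For
$l\le n$ this is within $Cb^C\delta$ of $\Cov((G^i)^{\ot l})$ in Euclidean
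norm, and so its operator norm is at most $Cb^C(\delta+v)$. Applying
(\ref{cs}) to the centered vector $(A^i)^{\ot l}-\mm_l(A^i)$ gives
\[
\big|\E(F_i\,(A^i)^{\ot l})-\E(F_i)\,\mm_l(A^i)\big|
\le Cb^C(\delta+v)^{1/2}.
\]
Another replacement, one colour at a time, proves the second bound.
\end{proof}

\section{Gaussian Matrices and Spoke Diagrams}

Let $\Theta$ be the flip $x\ot y\mapsto y\ot x$ on $\C^N\ot\C^N$.

\begin{proposition}\label{gaussian}
Suppose that the letters are components of independent centered Gaussian
vectors $G^i\in\HH_N^d$ with $\|\Sigma_i\|\prec N^{-1}$. Then all moments
of mixed traces are $\prec1$. Up to errors $\prec N^{-1/2}$, their
cumulants of order at least three vanish, their covariance is given by
(\ref{general}), and
\begin{equation}\label{mean}
\E\Tr(A_1\cdots A_k)=1_{k\ \mathrm{even}}\,
\Tr\Big(\Theta\prod_{s=1}^{k/2}K(A_s,A_{s+k/2})\Big).
\end{equation}
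\end{proposition}

\begin{proof}
Since $\HH_N^d$ has dimension $dN^2$, we have $|\Sigma_i|\prec1$. Draw the
letters of $r$ mixed traces as points on $r$ circles, with an edge between
consecutive points. A circle with two points has two edges. By Wick's
formula, the joint cumulant is a sum over the pairings $\pi$ of these
points which respect the colours and connect the circles. The term of
$\pi$ is the value of a diagram whose vertices are the pairs. The pair
$V=\{s,t\}$ carries the tensor
\[
T_V=\big(\E((A_s)_{\alpha\beta}(A_t)_{\gamma\delta})\big)_{\alpha\beta\gamma\delta}.
\]
There are no loops, and $|T_V|\prec1$. So every term is $\prec1$, which
bounds the cumulants and the moments.

As a matrix with rows $(\alpha,\beta)$ and columns $(\gamma,\delta)$, the
tensor $T_V$ has operator norm $\prec N^{-1}$. Moving one index between
rows and columns increases an operator norm by a factor of at most
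$\sqrt N$, by the Cauchy-Schwarz inequality in that index. By Lemma
\ref{diagram}, the term of $\pi$ is therefore $\prec N^{-1/2}$ if some
pair $V$ is joined to another pair $W$ by exactly one edge, by exactly
three edges, or by exactly two edges that end at the same point of $V$.

Suppose that none of these cases occurs. Let $s$ and $s'$ be adjacent
points, and let $V=\{s,t\}$ and $W=\{s',t'\}$ be their pairs. If two edges
join $V$ and $W$, they have distinct endpoints in $V$ and in $W$, so the
second one joins $t$ to $t'$. If four edges join them, then the number of
edges $ss'$ and the number of edges $tt'$ both equal two minus the number
of edges $st'$. In either case $t$ and $t'$ are adjacent. Thus the
involution $\pi$ preserves adjacency and maps circles onto circles. As it
connects them, $r\le2$.

If $r=2$, the circles have the same length $k$, and $\pi$ has the form
$s\mapsto j-s$ or $s\mapsto j+s$. For $k=2$ these two families coincide.
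Since $\Tr(B_1\cdots B_k)=\Tr(B_{j-1}^t\cdots B_{j-k}^t)$, their terms are
those displayed in (\ref{general}). A pairing which does not respect the
colours contributes zero to that formula.

If $r=1$, then $\pi$ is a symmetry of a circle, of order two and without
fixed points. It is not a reflection, because a reflection without fixed
points exchanges two adjacent points, and these have different colours. So
it is the half turn. The identity $\Tr(UV)=\Tr(\Theta\,(U\ot V))$ now
gives (\ref{mean}).
\end{proof}

\section{The Proof of Theorem \ref{criterion}}

\begin{lemma}\label{welch}
For each $N$ let $A$ be a random vector with all moments, $A'$ an
independent copy, and $G$ a centered Gaussian vector with covariance
$\Sigma$. Suppose that $\|\Sigma\|\to0$, $|\Sigma|^2\to\rho$ and
$\E\la A,\Sigma A\ra\to\rho$. Then
\[
|\mm_{2k}(A)-\mm_{2k}(G)|^2\le\E\la A,A'\ra^{2k}-(2k-1)!!\,\rho^k+o(1).
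\]
Moreover, $\E\la A,A'\ra^{2k}\to(2k-1)!!\,\rho^k$ for all $k$ if and only
if $|\mm_n(A)-\mm_n(G)|\to0$ for all $n$.
\end{lemma}

\begin{proof}
Take $G$ independent of $A$, and let $G'$ be an independent copy of $G$.
By (\ref{inner}), the left side of the inequality equals
\[
\E\la A,A'\ra^{2k}-2\,\E\la A,G\ra^{2k}+\E\la G,G'\ra^{2k}.
\]
Conditioning on $A$ and using Jensen's inequality, we get
\[
\E\la A,G\ra^{2k}=(2k-1)!!\,\E\la A,\Sigma A\ra^k
\ge(2k-1)!!\,\rho^k+o(1).
\]
Similarly $\E\la G,G'\ra^{2k}=(2k-1)!!\,\E\la G,\Sigma G\ra^k$. The $j$-th
cumulant of $\la G,\Sigma G\ra$ is $2^{j-1}(j-1)!\Tr\Sigma^{2j}$. It tends
to $\rho$ for $j=1$ and to zero for $j\ge2$. Hence
$|\mm_{2k}(G)|^2\to(2k-1)!!\,\rho^k$.

This proves the inequality, the ``if'' part, and the ``only if'' part for
even $n$. For odd $n$ we have $\mm_n(G)=0$. By (\ref{cs}) with $F=1$ and
Lemma \ref{gausstensor},
\[
|\mm_n(A)|^2\le|\mm_{2n}(A)-\mm_{2n}(G)|+\|\Cov(G^{\ot n})\|\to0.\qedhere
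\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $a_1,\dots,a_d$ be centered self-adjoint polynomials, and put
$A=(a_1(X),\dots,a_d(X))$. The matrix $\Phi=(\varphi(a_ja_l))$ is real and
positive semidefinite. On $\HH_N^d=\R^d\ot\HH_N$ put
\begin{equation}\label{gue}
\Sigma=N^{-1}\Phi\ot I .
\end{equation}
Then $\|\Sigma\|=O(1/N)$, $|\Sigma|^2=\rho$, and
\[
\E\la A,\Sigma A\ra=\sum_{j,l}\Phi_{jl}\,\E\tr\big(a_j(X)a_l(X)\big)\to\rho .
\]
Since $R=\la A,A'\ra$, Lemma \ref{welch} proves (\ref{lower}). It also
shows that $X$ has minimal overlaps if and only if, for every such $A$,
all moment tensors approach those of the Gaussian vector $G$ with
covariance (\ref{gue}).

Now suppose that every $X_i$ has minimal overlaps. Proposition
\ref{replace} applies with $\delta\to0$, $v\to0$ and $b$ bounded. It gives
(\ref{indep}), and it reduces the moments of mixed traces to the Gaussian
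case. Let $G_a$ be the Gaussian matrix which replaces the letter $a$. From
(\ref{gue}),
\[
K(G_a,G_b)=\varphi(ab)\,\Theta/N,\qquad K(G_a,G_b^t)=\varphi(ab)\,\Omega,
\]
where $\Omega$ is the projection onto the unit vector
$N^{-1/2}\sum_\alpha e_\alpha\ot e_\alpha$. The trace of a power of
$\Theta$ is $N$ or $N^2$, according as the exponent is odd or even. Hence
the second term in (\ref{general}) is $O(1/N)$, and so is (\ref{mean}),
which vanishes for $k=2$. The first term in (\ref{general}) is the right
side of (\ref{spoke}). Proposition \ref{gaussian} completes the direct
part.

For the converse, $R$ is a sum of mixed traces of $X$ and $X'$. By
(\ref{spoke}) its limiting variance is $\rho$. It therefore converges in
moments to a centered Gaussian variable of variance $\rho$.
\end{proof}

Recall from \cite{ms} that an ensemble with a limit distribution has a
\emph{second order limit distribution} if the covariances of traces of
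polynomials converge and their higher cumulants tend to zero.

\begin{corollary}\label{sof}
Independent ensembles with second order limit distributions and minimal
overlaps are asymptotically free of second order. Conversely, if two
independent copies of $X$ are asymptotically free of second order, and
$|\E a(X)|\to0$ whenever $\varphi(a)=0$, then $X$ has minimal overlaps.
\end{corollary}

\begin{proof}
The trace of any polynomial is a linear combination of $N$, of traces of
centered polynomials in one ensemble, and of mixed traces. This follows by
induction on the length of a product $b_1\cdots b_k$ of polynomials in
single ensembles. If two cyclically adjacent factors have the same colour,
merge them. Otherwise write $b_s=b_s^\circ+\varphi(b_s)$ and expand. Every
term except $b_1^\circ\cdots b_k^\circ$ is shorter.

The same reduction computes the free product state, so Theorem
\ref{criterion} gives asymptotic freeness. In (\ref{indep}) we may take
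for $F_i$ any product of traces of colour $i$, each with its mean
subtracted, since such products are bounded in $L^2$. Thus these $p$
families and the mixed traces converge in moments to $p+1$ independent
Gaussian families. Together with (\ref{spoke}), this is asymptotic
freeness of second order.

For the converse, second order freeness makes $R-\E(R)$ asymptotically
Gaussian in moments with variance $\rho$, while
$\E(R)=\sum_j|\E a_j(X)|^2\to0$.
\end{proof}

\section{Concentrated Ensembles}

Let $Z$ satisfy (\ref{poincare}), and let $F$ be a polynomial in $Z$ with
values in a Euclidean space and with mean zero. Then
\begin{equation}\label{lq}
\|F\|_q\le C_qN^{-1/2}\|\nabla F\|_q\qquad(q=2,4,8,\dots),
\end{equation}
with $C_q$ independent of the dimensions. For $q=2$ this follows by
summing over coordinates. For larger $q$, apply (\ref{poincare}) to
$|F|^{q/2}$ and use H\"older's inequality to get
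\[
\|F\|_q^q\le\|F\|_{q/2}^q+Cq^2N^{-1}\|F\|_q^{q-2}\|\nabla F\|_q^2,
\]
and proceed by induction.

For a random matrix $B$ put $\|B\|_{(q)}=(\E\tr(B^*B)^{q/2})^{1/q}$. These
norms satisfy H\"older's inequality. The symmetrization in the next proof
follows Huang and Tropp \cite{ht}.

\begin{lemma}\label{norm}
If $H$ is a matrix of a concentrated ensemble, then $\|H\|_{(q)}\le C_q$
and $\E\|H\|^q\prec1$ for every $q\ge1$.
\end{lemma}

\begin{proof}
Let $Y=H-H'$, where $H'$ is an independent copy, and let $k$ be odd. Then
$Y$ satisfies (\ref{poincare}), and $\E(Y^k)=0$ by symmetry. In an
eigenbasis of $Y$, the derivative of $Y\mapsto Y^k$ multiplies the
$(\alpha,\beta)$ entry by
$(\lambda_\alpha^k-\lambda_\beta^k)/(\lambda_\alpha-\lambda_\beta)$. The
sum of the squares of these numbers is at most $2k^2N\Tr Y^{2k-2}$. So
(\ref{lq}) with $q=2$ gives
\[
\E\tr Y^{2k}\le Ck^2\,\E\tr Y^{2k-2}\le Ck^2(\E\tr Y^{2k})^{1-1/k}.
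\]
By Jensen's inequality $\|H-\E H\|_{(2k)}\le\|Y\|_{(2k)}\le Ck$, which
gives the first claim. The second follows from
$\E\|H\|^{q'}\le N\|H\|_{(q')}^{q'}$ on taking $q'$ large.
\end{proof}

\begin{lemma}\label{cumulants}
Let $Z$ satisfy (\ref{poincare}), and let $A=A(Z)\in\R^D$ be a polynomial
map. Suppose that the operator norm $\Lambda$ of its derivative has
$\|\Lambda\|_q\prec1$ for every $q$. Then
\[
\|\Cov A\|\prec N^{-1},\qquad|\kk_n(A)|\prec D^{1/2}N^{-n/2}\quad(n\ge2).
\]
\end{lemma}

\begin{proof}
The first bound is (\ref{poincare}) applied to linear functions of $A$.
For the second, define the symmetric Appell tensors $P_n(x)$ by the
identity of formal power series
\[
\frac{e^{\la\theta,x\ra}}{\E e^{\la\theta,A\ra}}
=\sum_{n\ge0}\frac1{n!}\la P_n(x),\theta^{\ot n}\ra .
\]
Comparison of coefficients gives $P_0=1$ and, for $n\ge1$,
\[
\E P_n(A)=0,\qquad\E(A\ot P_n(A))=\kk_{n+1}(A).
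\]
Let $\mathcal E$ be a Euclidean space, and let
$T\in\mathcal E\ot(\R^D)^{\ot n}$ be symmetric in its last $n$ factors.
Write $T\cdot P_n(x)\in\mathcal E$ for the contraction. Its derivative in
$x$ is $n\,T\cdot P_{n-1}(x)\in\mathcal E\ot\R^D$. By (\ref{lq}) and the
chain rule,
\[
\|T\cdot P_n(A)\|_q\le C_q\,nN^{-1/2}\|\Lambda\|_{2q}\,
\|T\cdot P_{n-1}(A)\|_{2q}.
\]
After $n$ steps we have $\|T\cdot P_n(A)\|_2\prec N^{-n/2}|T|$, uniformly
in $T$. Taking $\mathcal E=\R$ gives $\|\mm_2(P_n(A))\|\prec N^{-n}$. Now
(\ref{cs}), applied to each coordinate $A_\alpha-\E A_\alpha$, yields
$|\E(A_\alpha P_n(A))|\prec N^{-(n+1)/2}$, uniformly in $\alpha$. Sum the
squares over $\alpha$.
\end{proof}

For a concentrated ensemble $X$, let $\cA(X)$ be the algebra generated by
its matrices and by all sequences of deterministic matrices of norm
$\prec1$. By Lemma \ref{norm}, each $B\in\cA(X)$ has $\|\E B\|\prec1$, so
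$B-\E B$ again belongs to $\cA(X)$.

\begin{proof}[Proof of Theorem \ref{concentrated}]
We prove the theorem for all letters in $\cA(X_i)$ with mean zero. The
derivative of $A^i$ has operator norm bounded by a polynomial in the norms
of the matrices involved. By Lemma \ref{norm}, we may apply Lemma
\ref{cumulants} with $D=dN^2$. Thus $\Sigma_i=\Cov A^i$ satisfies
$\|\Sigma_i\|\prec N^{-1}$ and $|\Sigma_i|\prec1$, and
$|\kk_n(A^i)|\prec N^{-1/2}$ for $n\ge3$.

Let $G^i$ be centered Gaussian with covariance $\Sigma_i$. In the
expansion of $\mm_n(A^i)$ in cumulants, the pairings add up to
$\mm_n(G^i)$, and every other non-zero term has a block of size at least
three. Hence
\[
|\mm_n(A^i)-\mm_n(G^i)|\prec N^{-1/2}.
\]
By Proposition \ref{replace}, the expression in (\ref{indep}) is
$\prec N^{-1/4}$, and the moments of mixed traces differ from their
Gaussian values by $\prec N^{-1/2}$. These values are $\prec1$, so the
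same estimate holds for cumulants. The matrices $K(A,B)$ depend only on
the covariances, and Proposition \ref{gaussian} finishes the proof. It
also shows that the means are given by (\ref{mean}), with the same error.
\end{proof}

\begin{corollary}\label{second}
Let $X$ be an ensemble with a limit distribution, whose matrices are
polynomials in a concentrated ensemble. Then $X$ has minimal overlaps if
and only if $\E(R^2)\to\rho$ for every overlap.
\end{corollary}

\begin{proof}
Let $A$, $\Sigma$ and $G$ be as in (\ref{gue}), and suppose that
$\E(R^2)\to\rho$. Lemma \ref{welch} with $k=1$ gives
$|\mm_2(A)-\Sigma|\to0$. Then $|\E A|^2\le\|\mm_2(A)\|\to0$, and so
$|\kk_2(A)-\Sigma|\to0$. The higher cumulants tend to zero in norm by
Lemma \ref{cumulants}. Therefore $|\mm_n(A)-\mm_n(G)|\to0$ for all $n$,
and Lemma \ref{welch} applies. The other implication is trivial.
\end{proof}

\section{Linear Statistics}

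We now prove Theorem \ref{linear}. The passage from polynomials to $C^1$
functions by a Poincar\'e inequality is a familiar one; compare \cite{az}.
A truncation will be needed because no bound on operator norms is assumed.

The tuple $(X_1,\dots,X_p)$ satisfies (\ref{poincare}), which can be
written as
\begin{equation}\label{tensorized}
\Var h\le C\sum_H\|\nabla_Hh\|_{(2)}^2,
\end{equation}
where $H$ runs over all its matrices. The gradient $\nabla_H\Tr g(P)$ is
the sum of the terms $Vg'(P)U$ over the occurrences $UHV$ of $H$ in $P$.
By Lemma \ref{norm} and H\"older's inequality,
\begin{equation}\label{variance}
\Var\Tr g(P)\le C\,\|g'(P)\|_{(4)}^2 .
\end{equation}
In particular $\Var L$ is bounded.

The map $L\mapsto L_{\rm int}$ is an orthogonal projection, which
annihilates the functions of any one ensemble. So replacing $L$ by
$\tilde L$ changes the expression in (\ref{char}) by at most
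$C_t\Var(L-\tilde L)^{1/2}$, as long as the variances are bounded. It is
thus enough to prove (\ref{char}) for statistics which approximate $L$ in
variance, uniformly in $N$.

\medskip\noindent\emph{Polynomials.} Let $f$ be a polynomial. Repeat the
induction in the proof of Corollary \ref{sof} in the algebras $\cA(X_i)$,
using $\E(b_s)$ in place of $\varphi(b_s)$ and absorbing it into a
neighbouring factor. This writes $L$ as a constant, plus functions of
single ensembles, plus a linear combination $S$ of mixed traces with
letters of mean zero. Taking real parts, we may assume that $S$ is real.

Put $S^\circ=S-\E S$, and note that $\E S\prec1$. The proof of Theorem
\ref{concentrated} gives
\begin{equation}\label{weights}
\E\big((S^\circ)^nF_1\cdots F_p\big)
-\E\big((S^\circ)^n\big)\prod_i\E F_i\prec N^{-1/4},
\end{equation}
uniformly over $\|F_i\|_2\le1$. The case $n=1$ shows that
$\|\E(S^\circ\mid X_i)\|_2\to0$. Hence $\|L_{\rm int}-S^\circ\|_2\to0$,
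and $\Var S=\sigma_N^2+o(1)$ is bounded. Since the higher cumulants of $S$
tend to zero, each moment of $S^\circ$ differs by $o(1)$ from that of a
centered Gaussian variable of variance $\sigma_N^2$.

Expand $e^{itS^\circ}$ to order $2n-1$ and use (\ref{weights}). The upper
limit of the expected remainder is at most $(Ct^2)^n/n!$. Letting
$n\to\infty$ proves (\ref{char}).

\medskip\noindent\emph{Bounded matrices.} If $\|P\|$ is bounded by a
constant, approximate $f'$ uniformly by polynomials on an interval
containing the spectrum, and apply (\ref{variance}).

\medskip\noindent\emph{The general case.} All the norms $\|P\|_{(q)}$ are
bounded in $N$. By (\ref{variance}) we may therefore assume that $f'$ is
smooth and compactly supported. Choose a bounded smooth function $\chi$
with $0\le\chi'\le1$ and $\chi(x)=x$ for $|x|\le r$. Let $\tilde P$ and
$\tilde L$ be obtained by replacing each random matrix $H$ by $\chi(H)$.

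In an eigenbasis of $H$, the derivative $\mathcal M$ of
$H\mapsto\chi(H)$ multiplies entries by the divided differences of $\chi$.
These lie in $[0,1]$, so $\mathcal M$ is a self-adjoint contraction.
Adjoining the matrices $\chi(H)$ to their ensembles thus preserves
concentration, and (\ref{char}) holds for $\tilde L$ by the previous step.
It remains to show that $\Var(L-\tilde L)\to0$ as $r\to\infty$, uniformly
in $N$. All limits in the rest of the proof are meant in this sense.

Let $B=\nabla_HL$, and let $\tilde B$ be the same expression evaluated at
the truncated matrices. Then
\[
\nabla_H(L-\tilde L)=(B-\mathcal MB)+\mathcal M(B-\tilde B).
\]
Let $J$ be the spectral projection of $H$ for the complement of $[-r,r]$.
Lemma \ref{norm} gives $\|J\|_{(q)}\to0$ and $\|H-\chi(H)\|_{(q)}\to0$ for
every $q$. A divided difference equals one when both eigenvalues lie in
$[-r,r]$, so
\[
\|B-\mathcal MB\|_{(2)}\le2\|J\|_{(4)}\|B\|_{(4)}\to0 .
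\]
Also $\|P-\tilde P\|_{(2)}\to0$. A Lipschitz function acts on Hermitian
matrices as a Lipschitz map for the Hilbert-Schmidt norm, so
$\|f'(P)-f'(\tilde P)\|_{(2)}\to0$. As $f'$ is bounded, the same holds in
$\|\cdot\|_{(4)}$. H\"older's inequality now gives
$\|B-\tilde B\|_{(2)}\to0$, and (\ref{tensorized}) completes the
proof.\qed

\begin{remark}
Take $F_j=e^{it_jL_j}$ in (\ref{char}). By Cram\'er's decomposition
theorem, all subsequential limits of $L-\E(L)$ are Gaussian if and only if
this is so for each $L_j$. The latter can fail. If $G$ is a GUE matrix and
$\xi$ is independent and uniform on $[-1,1]$, then $G+(\xi/N)I$ is
concentrated, and its trace is the sum of $\xi$ and a standard Gaussian
variable.
\end{remark}

\section{Wishart Matrices with Non-Gaussian Columns}

Here we prove Theorem \ref{wishart}. Let $X=\sum_jy_jy_j^*$ be one of the
matrices, and let $W=\sum_jg_jg_j^*$ be a Wishart matrix, with Gaussian
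columns normalized in the same way. Cut the matrix with columns $y_j$ into
a bounded number of $N\times N$ blocks, padding the last one with zeros.
The Hermitian real and imaginary parts of the blocks form a concentrated
ensemble, in which $X$ is a polynomial. This remains true, with uniform
constants, if some columns are replaced by Gaussian ones or by zero.

\begin{lemma}\label{swap}
For all polynomials $a$ and $b$,
\[
|\E a(X)-\E a(W)|\prec N^{-1/2},
\]
and the covariance tensor of $a(X)$ and $b(X)$ differs in norm from that
of $a(W)$ and $b(W)$ by $\prec N^{-1/2}$.
\end{lemma}

\begin{proof}
We use Lindeberg's method. It suffices to show that replacing one column
$y$ by a Gaussian column $g$ changes these quantities by
$\prec N^{-3/2}$. Let $X_0$ be the sum of the other terms. We have
\[
\Delta_a(y):=a(X_0+yy^*)-a(X_0)=\sum\xi\,X_0^\alpha\,yy^*X_0^\beta,
\]
a finite sum in which each $\xi$ is a constant times a product of factors
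$y^*X_0^ly$. Let $\bar\xi$ be obtained by replacing these factors by their
means $\tr X_0^l$.

We first fix $X_0$. The estimates below hold up to a power of
$1+\|X_0\|$, all of whose moments are $\prec1$ by Lemma \ref{norm}. They
hold for $g$ as well as for $y$.

By (\ref{lq}), $\|y\|_q\le C_q$ and
$\|y^*X_0^ly-\tr X_0^l\|_q\prec N^{-1/2}$. Expanding the product around
the means gives
\[
\|\xi-\bar\xi\|_2\prec N^{-1/2},\qquad\E_y(\xi-\bar\xi)\prec N^{-1}.
\]
By (\ref{poincare}), $\Var(y^*Hy)\le CN^{-1}\E|Hy|^2=CN^{-2}|H|^2$ for
Hermitian $H$, so $\|\Cov(yy^*)\|\le CN^{-2}$. Write
\[
\E_y(\xi\,yy^*)=\bar\xi\,I/N+\E_y(\xi-\bar\xi)\,I/N
+\E_y\big((\xi-\bar\xi)(yy^*-I/N)\big).
\]
Since $|I/N|=N^{-1/2}$, the second term has norm $\prec N^{-3/2}$. So does
the third, by (\ref{cs}). Consequently
\begin{equation}\label{firstswap}
|\E_y\Delta_a(y)|\prec N^{-1/2},\qquad
|\E_y\Delta_a(y)-\E_g\Delta_a(g)|\prec N^{-3/2}.
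\end{equation}
This proves the claim about means.

Next regard $y$ as a vector in $\R^{2N}$. Lemma \ref{cumulants} gives
$|\kk_n(y)|\prec N^{(1-n)/2}\le N^{-n/4}$ for $n\ge2$. Hence
\[
|\mm_8(y)|\prec N^{-2},\qquad
|\mm_4(y)-\mm_4(g)|=|\kk_4(y)|\prec N^{-3/2}.
\]
The tensor $yy^*\ot yy^*$ is the image of $y^{\ot4}$ under a linear map of
bounded norm. If $\eta$ is a product of two of the coefficients $\xi$,
then by (\ref{cs})
\[
\big|\E_y\big((\eta-\bar\eta)\,yy^*\ot yy^*\big)\big|
\le C\|\eta-\bar\eta\|_2\,|\mm_8(y)|^{1/2}\prec N^{-3/2}.
\]
Together with the bound on fourth moments, this gives
\begin{equation}\label{secondswap}
\big|\E_y(\Delta_a(y)\ot\Delta_b(y))-\E_g(\Delta_a(g)\ot\Delta_b(g))\big|
\prec N^{-3/2}.
\end{equation}

Now average over $X_0$, and put $a_0=a(X_0)-\E a(X_0)$ and
$b_0=b(X_0)-\E b(X_0)$. The covariance tensor is
\[
\E(a_0\ot b_0)+\E(a_0\ot\Delta_b)+\E(\Delta_a\ot b_0)
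+\E(\Delta_a\ot\Delta_b)-\E\Delta_a\ot\E\Delta_b .
\]
The first term does not change when $y$ is replaced by $g$. The fourth is
controlled by (\ref{secondswap}), and the fifth changes by $\prec N^{-2}$
because of (\ref{firstswap}). Applying (\ref{cs}) to each coordinate of
$\E_y\Delta_b-\E_g\Delta_b$ bounds the change in the second term by
\[
\|\Cov a_0\|^{1/2}\,\|\E_y\Delta_b-\E_g\Delta_b\|_2\prec N^{-2}.
\]
The third term is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wishart}]
By Lemma \ref{swap}, $X$ has the same limit distribution as $W$. We use
the following case of \cite[Theorem 1]{kms}. For independent Wishart
matrices $W$ and $W'$, the real variables $\Tr(\Pi_m(W)\Pi_n(W'))$,
$m,n\ge1$, are asymptotically centered and uncorrelated, with variances
$c^{m+n}$.

The polynomials $c^{-m/2}\Pi_m$, $m\ge1$, are an orthonormal basis of the
centered polynomials. So every overlap of $W$ satisfies $\E(R)\to0$ and
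$\E(R^2)\to\rho$. By (\ref{inner}), the corresponding vector $A(W)$ has
$|\mm_1(A(W))|\to0$ and $|\mm_2(A(W))|^2\to\rho$. Lemma \ref{swap} shows
that the same is true of $A(X)$. Thus $X$ has minimal overlaps by
Corollary \ref{second}, and Theorem \ref{criterion} gives the remaining
assertions.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{concentrated} and \ref{wishart} are unchanged
if the constant in (\ref{poincare}) is only $\prec1$. Their log-concave
cases therefore need only the earlier bound of Klartag \cite{kla}, in
which the Poincar\'e constant is at most $C\log D$ times the norm of the
covariance in dimension $D$.
\end{remark}

\section{The case of real matrices}

Theorems \ref{concentrated} and \ref{linear} already include real
symmetric matrices. Theorem \ref{criterion} has a real counterpart when
each ensemble is a single real symmetric matrix. In (\ref{gue}), replace
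$I$ by twice the projection onto the real symmetric matrices. Lemma
\ref{welch} then applies with $2\rho$ in place of $\rho$, so the lower
bound (\ref{lower}) becomes $(2k-1)!!\,(2\rho)^k$.

Equality for all overlaps and all $k$ is now equivalent to closeness of
the moment tensors to those of GOE matrices, for which
$K(G_a,G_b)=\varphi(ab)(\Omega+\Theta/N)$. By Propositions \ref{replace}
and \ref{gaussian}, the mixed traces are then asymptotically Gaussian and
independent of the individual matrices, with covariance
\[
\delta_{k,l}\sum_{j=1}^k\Big(\prod_{s=1}^k\varphi(a_sb_{j-s})
+\prod_{s=1}^k\varphi(a_sb_{j+s})\Big).
\]
This is the rule of real second order freeness \cite{red}. The limiting
mean is $\prod_{s\le k/2}\varphi(a_sa_{s+k/2})$ for even $k$, and zero for
odd $k$. The converse follows as before, by applying these formulas to the
overlap.

\begin{thebibliography}{MMPS}

\bibitem[{\sc aw}]{aw} {\it R. Adamczak and P. Wolff}, Concentration
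inequalities for non-Lipschitz functions with bounded derivatives of
higher order, Probab. Theory Related Fields, {\bf 162} (2015).

\bibitem[{\sc az}]{az} {\it G. Anderson and O. Zeitouni}, A CLT for a band
matrix model, Probab. Theory Related Fields, {\bf 134} (2006).

\bibitem[{\sc bk}]{bk} {\it K. Balasubramanian and S. Kasiviswanathan}, A
dimension-free bound on the Poincar\'e constant of isotropic log-concave
measures, arXiv:2610.07728.

\bibitem[{\sc bbh}]{bbh} {\it A. Bandeira, M. Boedihardjo and R. van
Handel}, Matrix concentration inequalities and free probability, Invent.
Math., {\bf 234} (2023).

\bibitem[{\sc bkl}]{bkl} {\it P. Bizeul, B. Klartag and J. Lehec},
Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture,
arXiv:2610.05474.

\bibitem[{\sc cd}]{cd} {\it T. Cabanal-Duvillard}, Fluctuations de la loi
empirique de grandes matrices al\'eatoires, Ann. Inst. H. Poincar\'e
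Probab. Statist., {\bf 37} (2001).

\bibitem[{\sc c}]{cha} {\it S. Chatterjee}, Fluctuations of eigenvalues
and second order Poincar\'e inequalities, Probab. Theory Related Fields,
{\bf 143} (2009).

\bibitem[{\sc df}]{df} {\it P. Diaconis and D. Freedman}, Asymptotics of
graphical projection pursuit, Ann. Statist., {\bf 12} (1984).

\bibitem[{\sc el}]{el} {\it L. Erd\H{o}s and J. Lee}, Mesoscopic
eigenvalue statistics for correlated random matrices, arXiv:2607.05848.

\bibitem[{\sc gae}]{gae} {\it D. Gross, K. Audenaert and J. Eisert},
Evenly distributed unitaries: on the structure of unitary designs, J.
Math. Phys., {\bf 48} (2007).

\bibitem[{\sc ht}]{ht} {\it D. Huang and J. Tropp}, From Poincar\'e
inequalities to nonlinear matrix concentration, Bernoulli, {\bf 27}
(2021).

\bibitem[{\sc jlv}]{jlv} {\it H. Jiang, Y. T. Lee and S. Vempala}, A
generalized central limit conjecture for convex bodies, Geometric Aspects
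of Functional Analysis, Springer, 2020.

\bibitem[{\sc k}]{kla} {\it B. Klartag}, Logarithmic bounds for
isoperimetry and slices of convex sets, Ars Inveniendi Analytica (2023).

\bibitem[{\sc kms}]{kms} {\it T. Kusalik, J. A. Mingo and R. Speicher},
Orthogonal polynomials and fluctuations of random matrices, J. Reine
Angew. Math., {\bf 604} (2007), arXiv:math/0503169.

\bibitem[{\sc m}]{male} {\it C. Male}, Freeness over the diagonal and
global fluctuations of complex Wigner matrices, arXiv:2104.06157.

\bibitem[{\sc mmps}]{mmps} {\it C. Male, J. A. Mingo, S. P\'ech\'e and R.
Speicher}, Joint global fluctuations of complex Wigner and deterministic
matrices, arXiv:2010.02963.

\bibitem[{\sc m\'ss}]{mss} {\it J. A. Mingo, P. \'Sniady and R. Speicher},
Second order freeness and fluctuations of random matrices: II. Unitary
random matrices, Adv. Math., {\bf 209} (2007).

\bibitem[{\sc ms$_1$}]{ms} {\it J. A. Mingo and R. Speicher}, Second order
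freeness and fluctuations of random matrices: I. Gaussian and Wishart
matrices and cyclic Fock spaces, J. Funct. Anal., {\bf 235} (2006).

\bibitem[{\sc ms$_2$}]{ms2} {\it J. A. Mingo and R. Speicher}, Sharp
bounds for sums associated to graphs of matrices, J. Funct. Anal.,
{\bf 262} (2012).

\bibitem[{\sc mt}]{mt} {\it D. Munoz George and P.-L. Tseng}, Asymptotic
infinitesimal freeness of covariance matrices, arXiv:2609.18187.

\bibitem[{\sc r}]{red} {\it C. E. I. Redelmeier}, Real second-order
freeness and the asymptotic real second-order freeness of several real
matrix models, Int. Math. Res. Not. (2014).

\bibitem[{\sc ss}]{ssb} {\it J. Schenker and H. Schulz-Baldes}, Gaussian
fluctuations for random matrices with correlated entries,
arXiv:math-ph/0607028.

\bibitem[{\sc w}]{welch} {\it L. R. Welch}, Lower bounds on the maximum
cross correlation of signals, IEEE Trans. Inform. Theory, {\bf 20} (1974).

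\bibitem[{\sc yz}]{yz} {\it Y. Yin and W. Zhou}, The geometry of spectral
fluctuations: on near-optimal conditions for universal Gaussian CLTs, with
statistical applications, arXiv:2605.11372.

\end{thebibliography}
\end{document}
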